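\documentclass[jkps,preprint,fleqn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Parameter-Independent Bounds on $X$ Particle Assignments in Quarkonium Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exclusion of $X(3872)$ and $X(4260)$ from the charmonium spectrum has been argued from
potential models with fitted parameters. We replace the fits by inequalities. We prove a comparison
theorem for the lowest radial excitation energies of two channels. It gives
$M(2P)-M(1P)\ge M(2D)-M(1D)$ for every quark mass whenever $V''+3V'/r$ is nonincreasing, and
also for the usual screened potential. For the Coulomb plus linear potential with one gluon exchange
spin forces at first order, the measured $1S$, $1P$, and $1D$ masses then require
$M(2\,^3P_1)>3895$ MeV. They also require $M(3\,^3D_1)>4268$ MeV and a spin-averaged $4S$--$3S$
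spacing above 227 MeV. These bounds hold for all values of the quark mass, the coupling, and the
string tension in a wide range. They exclude $X(3872)$ from this model, and they exclude $X(4260)$
once the lower levels are assigned as usual.
\end{abstract}
\maketitle

\section{INTRODUCTION}
Potential models have served since the discovery of $J/\psi$ as the standard against which new
mesons with hidden charm are classified \cite{cornell,qr}. A state is called exotic when no
$c\bar c$ level is available for it. The levels are usually computed from one set of fitted
parameters, so one may ask whether another set would change the verdict.

Yang, Lee, Kim, and Choi \cite{yang} examined the established $X$ particles by a least squares fit
with a Coulomb plus linear potential and spin-dependent forces. They concluded that $X(3872)$ and
$X(4260)$ are not charmonium states. Their test was a 50 MeV limit on the root mean square
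deviation. The state $X(3872)$ passed this test, and it was left out only because $X(3900)^\pm$
fitted the $2\,^3P_1$ level slightly better. Other calculations place that level at 3925 and
3953 MeV \cite{bgs}, or at 3901 MeV with a screened potential \cite{lichao}. Screening also brings
the $4S$ level close to $X(4260)$ \cite{lichao,wang}. Recent work is reviewed in Ref.~\cite{bai}.

Statements that hold for all parameters come from the theory of level ordering \cite{gm,martin}.
For potentials with positive Laplacian, Baumgartner, Grosse, and Martin \cite{bgm} proved
$M(2P)>M(1D)$. This bound is about 3822 MeV and lies below $X(3872)$. Grant {\em et al}.\
\cite{grant} estimated $M(2P)\simeq3925$ MeV from an approximate rule for power potentials.
The work closest to ours is that of Martin, Richard, and Taxil \cite{mrt}. They showed, for small
perturbations of the oscillator, that the sign of $(V''+3V'/r)'$ decides how radial spacings
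vary with the radial quantum number. We use the same quantity to compare different partial
waves and different potentials, with no smallness assumption. To our knowledge the resulting
theorem and mass bounds are new.

Section~\ref{s2} collects the observed masses and Sec.~\ref{s3} defines the model. The comparison
theorem is proved in Sec.~\ref{s4}, and the bounds for the Coulomb plus linear potential are derived in
Sec.~\ref{s5}. They are confronted with the $X$ particles in Sec.~\ref{s6}, and their limits are
discussed in the last section.

\section{OBSERVED $X$ PARTICLES}\label{s2}
The states $X(3872)$ and $X(4260)$ are now listed as $\chi_{c1}(3872)$ and $\psi(4230)$ \cite{pdg}.
We keep the older names. The mass of $X(4260)$ has moved from 4251 to 4222 MeV since the
analysis of Ref.~\cite{yang}, and the $1D$ triplet has been completed. The masses we need are
in Table~\ref{t1}.

\begin{table}[h]
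\caption{Observed masses in MeV \cite{pdg}.}\label{t1}
\begin{tabular}{|l|c|c||l|c|}
\hline
Name & State & Mass & Name & Mass\\ \hline
$\eta_c(1S)$ & $1\,^1S_0$ & 2984.1 & $\psi_3(3842)$, $1\,^3D_3$ & 3842.7\\
$J/\psi$ & $1\,^3S_1$ & 3096.9 & $h_c$, $1\,^1P_1$ & 3525.4\\
$\chi_{c0}$ & $1\,^3P_0$ & 3414.7 & $X(3872)$ & 3871.6\\
$\chi_{c1}$ & $1\,^3P_1$ & 3510.7 & $\chi_{c2}(3930)$ & $3922.5\pm1.0$\\
$\chi_{c2}$ & $1\,^3P_2$ & 3556.2 & $\psi(4040)$ & $4040\pm4$\\
$\psi(3770)$ & $1\,^3D_1$ & 3773.7 & $\psi(4160)$ & $4191\pm5$\\
$\psi_2(3823)$ & $1\,^3D_2$ & 3823.5 & $X(4260)$ & $4222\pm3$\\ \hline
\end{tabular}
\end{table}

Averaging with weights $2J+1$ over the $1S$ pair and the two triplets gives $M(1S)=3068.7$,
$M(1P)=3525.3$, and $M(1D)=3822.5$ MeV. We will use only
\begin{equation}
\Omega_0\equiv M(1P)-M(1S)\le457~{\rm MeV},\qquad
\Omega_1\equiv M(1D)-M(1P)\ge297~{\rm MeV}.
\label{data}
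\end{equation}

\section{CHARMONIUM STATES WITH SPIN-DEPENDENT FORCES}\label{s3}
In Schr\"odinger form, the Hamiltonian of Ref.~\cite{yang} is
\begin{equation}
H=\frac{\mathbf p^2}{m}+\sigma r-\frac{\kappa}{r}+b+V_{SD},
\label{ham}
\end{equation}
with $\sigma=1/a^2$ and $\kappa=4\alpha_s/3$ in the notation used there. The spin-dependent part
\cite{ef} is
\begin{equation}
V_{SD}=\frac{\mathbf L\cdot\mathbf S}{2m^2}\left(\frac{3\kappa}{r^3}-\frac{\sigma}{r}\right)
+\frac{\kappa S_{12}}{4m^2r^3}+\frac{8\pi\kappa}{3m^2}\,\mathbf s_1\cdot\mathbf s_2\,\delta(\mathbf r),
\end{equation}
where $S_{12}=4(3\,\mathbf s_1\cdot\hat{\mathbf r}\;\mathbf s_2\cdot\hat{\mathbf r}-\mathbf s_1\cdot\mathbf s_2)$.
We keep $V_{SD}$ to first order and do not smooth its singular terms. The spin-averaged masses
are then the eigenvalues of $H-V_{SD}$.

For $\ell>0$ the contact term drops out, and the diagonal part of $V_{SD}$ is
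\begin{equation}
\frac{A\kappa}{m^2r^3}-\frac{B\sigma}{m^2r},\qquad
A=\frac32\langle\mathbf L\cdot\mathbf S\rangle+\frac14\langle S_{12}\rangle,\qquad
B=\frac12\langle\mathbf L\cdot\mathbf S\rangle .
\end{equation}
The mean radial force vanishes in each unperturbed state \cite{qr}, which means
$2\ell(\ell+1)\langle r^{-3}\rangle=m(\sigma+\kappa\langle r^{-2}\rangle)$. Hence, to first order, all
levels of a given $^{2S+1}L_J$ channel are those of the radial potential
\begin{equation}
U=\frac{\Lambda}{mr^2}+\sigma r-\frac{\tilde\kappa}{r}+{\rm const},\qquad
\Lambda=\ell(\ell+1)+\frac{A\kappa^2}{2\ell(\ell+1)},\qquad
\tilde\kappa=\kappa+\frac{B\sigma}{m^2}.
\label{eff}
\end{equation}
The values are listed in Table~\ref{t2}. Our statements on these channels are exact for
Eq.~(\ref{eff}), and they hold for $H$ up to terms of second order in $V_{SD}$.

\begin{table}[h]
\caption{Parameters of the radial potentials.}\label{t2}
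\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $^1P_1$ & $^3P_0$ & $^3P_1$ & $^3P_2$ & $^3D_1$\\ \hline
$A$ & 0 & $-4$ & $-1$ & $7/5$ & $-5$\\
$\Lambda$ & 2 & $2-\kappa^2$ & $2-\kappa^2/4$ & $2+7\kappa^2/20$ & $6-5\kappa^2/12$\\
$\tilde\kappa-\kappa$ & 0 & $-\sigma/m^2$ & $-\sigma/2m^2$ & $\sigma/2m^2$ & $-3\sigma/2m^2$\\ \hline
\end{tabular}
\end{table}

The only restriction we place on the parameters is
\begin{equation}
0<\kappa\le\sqrt2,\qquad 0<\sigma\le\tfrac23\kappa m^2 .
\label{range}
\end{equation}
It makes $\Lambda$ and $\tilde\kappa$ nonnegative throughout Table~\ref{t2}. It allows $\alpha_s$ up to
1.06, and it includes the fits of Ref.~\cite{yang}.

\section{COMPARISON OF RADIAL EXCITATION ENERGIES}\label{s4}
In this section the potential is general. By a channel we mean the operator
$-m^{-1}d^2/dr^2+U$ on $r>0$, with $U=V+\ell(\ell+1)/(mr^2)$ and real $\ell\ge0$. We assume that
$V$ is twice continuously differentiable, and that $rV$, $r^2V'$, and $r^3V''$ are bounded near the
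origin. At large $r$, we assume that $V$ is bounded below and that $V$, $V'$, and $V''$ grow at most
like a power. The levels considered must lie below $\liminf_{r\to\infty}V$. The eigenfunctions
then behave as $r^{\ell+1}$ at the origin and decay at least exponentially. We define
\begin{equation}
K=U''+\frac3rU'=V''+\frac3rV',
\end{equation}
in which the centrifugal term cancels. In the proofs we rescale $r$ so that $m=1$.

We first derive an exact formula for a level spacing. Let $u$ and $v$ be consecutive eigenfunctions
with energies $E$ and $E+G$, and with $u>0>v$ near the origin. Their Wronskian satisfies
\begin{equation}
Y=uv'-u'v,\qquad Y'=-Guv .
\label{wr}
\end{equation}
It vanishes at both ends and is monotonic between the zeros of $uv$. The zeros of $v$ and $u$
interlace, beginning with a zero of $v$, so $Y$ is positive at each of them. Therefore $Y>0$ for
all $r>0$, a fact known from Krein and Adler \cite{adler}.

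Put $q=U-E-G/2$. The two radial equations give $(uv)''=2u'v'+2quv$ and
$(u'v')'=q(uv)'+GY/2$. Differentiating the first relation and using Eq.~(\ref{wr}), we find
\begin{equation}
Y''''-4qY''-2q'Y'+G^2Y=0 .
\end{equation}
Multiplication by a function $f$ and integration by parts yield an off-diagonal hypervirial relation
\cite{hirsch},
\begin{equation}
\int_0^\infty Y\left[f''''-4qf''-6q'f'-2q''f+G^2f\right]dr=0 .
\label{test}
\end{equation}
We only use functions with $f=r$ near the origin. There the $j$th derivative of $Y$ is
$O(r^{2\ell+3-j})$ for $j\le3$, and the boundary terms vanish. The choice $f=r$ gives
\begin{equation}
\int_0^\infty rY\,(2K-G^2)\,dr=0 .
\label{id}
\end{equation}
With the mass restored, $G^2$ is an average of $2K/m$ with a positive weight. Classically, $2K/m$ is
the squared frequency of small oscillations about a circular orbit.

For the rest of this section, $u$ and $v$ are the two lowest states of a channel and $G$ is called its
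gap. Two channels with the same $m$ are labelled $a$ and $b$.

\medskip
\noindent{\bf Theorem.} {\em Suppose that
(i) $U_a-U_b$ is nondecreasing, (ii) $K_a\ge K_b$, and (iii) for some $r_*>0$ the function
$2K_b-mG_b^2$ is nonnegative for $r<r_*$ and nonpositive for $r>r_*$. Then $G_a\ge G_b$.
Equality requires that $U_a-U_b$ be constant or that $K_a=K_b$ be constant.}
\medskip

By Eq.~(\ref{id}), condition (iii) is automatic when $K_b$ is nonincreasing. The proof has three steps.

{\em Step 1. If $U_a-U_b$ is nondecreasing and not constant, then $w_b>w_a$, where $w=u'/u$.}
The function $T=u_au_b'-u_a'u_b$ vanishes at both ends, and
\begin{equation}
T'=\left[(U_b-U_a)-(E_b-E_a)\right]u_au_b .
\end{equation}
The bracket is nonincreasing and not constant, and $T'$ integrates to zero. So $T$ first rises and then
falls, and $T>0$.

{\em Step 2. If $w_b>w_a$ and $G_a=G_b=G$, then $Y_b/Y_a$ is strictly increasing.}
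Differentiating Eq.~(\ref{wr}) gives $Y''=2wY'-GY$. Put $Z=Y_aY_b'-Y_a'Y_b$. Since the gaps are
equal, the terms in $G$ cancel from $Z'$, and the result can be written in two ways:
\begin{equation}
\left(\frac{Z}{u_b^2}\right)'=\frac{2(w_b-w_a)Y_a'Y_b}{u_b^2},\qquad
\left(\frac{Z}{u_au_b}\right)'=\frac{(w_b-w_a)(Y_aY_b)'}{u_au_b}.
\label{two}
\end{equation}
At large $r$, $u$ is decreasing, so $\chi\equiv Y/u\le G\int_r^\infty v\,dr'$ tends to zero. Thus
$Z/(u_au_b)=G(\chi_bv_a-\chi_av_b)$ tends to zero at infinity. By the second relation it is
strictly decreasing beyond the nodes of $v_a$ and $v_b$, and so $Z>0$ at large $r$.

At the origin $Z/u_b^2\to0$, because $Y_b/u_b^2$ and $Y_b'/u_b^2=-Gv_b/u_b$ stay bounded while $Y_a$
and $Y_a'$ vanish. By the first relation, $Z/u_b^2$ increases up to the single node of $v_a$ and
decreases afterwards. Since it is still positive at large $r$, it is positive everywhere.

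{\em Step 3. We make the gaps equal.} Assume $G_a\le G_b$, and consider the channel
$U_\eta=U_a+\eta r^2$ with $\eta\ge0$, for which $K_\eta=K_a+8\eta$. Its lowest level and the sum of
its two lowest levels are concave in $\eta$, hence continuous for $\eta>0$. The min-max principle,
with the eigenfunctions of $a$ as trial functions, shows that both levels change by $O(\eta)$ near
$\eta=0$. So $G_\eta$ is continuous.

For large $\eta$, set $r=\eta^{-1/4}x$ and divide the operator by $\eta^{1/2}$. It becomes an oscillator
with a perturbation lying between $-C\eta^{-1/4}(1+1/x)$ and $C\eta^{-1/4}(1+1/x+x^N)$, for some $C$
and $N$. The min-max principle gives $G_\eta/\eta^{1/2}\to4$. Hence $G_\eta=G_b\equiv G$ for some
$\eta\ge0$, and $\eta>0$ if $G_a<G_b$.

If $U_\eta-U_b$ is constant, then (i) forces $\eta=0$ and we are in the first case of equality.
Otherwise $Y_b/Y_\eta$ is strictly increasing by Steps 1 and 2. Let $c$ be its value at $r_*$ and put
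$\varphi=2K_b-G^2$. Condition (iii) gives $\varphi\,(Y_b-cY_\eta)\le0$. Applying Eq.~(\ref{id}) to
both channels and then using (ii), we obtain
\begin{equation}
0=\int rY_b\,\varphi\,dr\le c\int rY_\eta\,\varphi\,dr
=-2c\int rY_\eta\,(K_a-K_b+8\eta)\,dr\le0 .
\end{equation}
Both inequalities are therefore equalities. This means $\eta=0$, $K_a=K_b$, and $\varphi=0$. In
particular $G_a<G_b$ is impossible, and the theorem is proved.

For two partial waves $\ell_a<\ell_b$ of the same potential, (i) and (ii) always hold. Thus {\em the gap
decreases with $\ell$ for every potential with nonincreasing $K$}, and in particular
\begin{equation}
M(2P)-M(1P)\ \ge\ M(2D)-M(1D).
\label{pd}
\end{equation}
The decrease is strict except for the oscillator, where equality holds. For $V={\rm sgn}(\nu)\,r^\nu$ we have
$K=|\nu|(\nu+2)r^{\nu-2}$, and for $V=\ln r$ we have $K=2/r^2$. So Eq.~(\ref{pd}) holds for any
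positive combination of the logarithm and of powers with $-1\le\nu\le2$.

It also holds for the screened potential $V=-\kappa/r+\sigma(1-e^{-\mu r})/\mu$, for which
\begin{equation}
K=\frac{\kappa}{r^3}+\sigma e^{-\mu r}\left(\frac3r-\mu\right).
\end{equation}
This function decreases on $r<3/\mu$ and stays below $\kappa\mu^3/27$ afterwards. Hence (iii) holds if
$mG_b^2>2\kappa\mu^3/27$. For $m\ge1$ GeV, $\mu\le0.3$ GeV, and $\kappa\le\sqrt2$, any $D$-wave gap
above 60 MeV is sufficient.

\section{BOUNDS FOR THE COULOMB PLUS LINEAR POTENTIAL}\label{s5}
We return to Eq.~(\ref{eff}), where $K=\tilde\kappa/r^3+3\sigma/r$ is decreasing. For two such
channels, (i) and (ii) hold when $\Lambda_a\le\Lambda_b$ and $\tilde\kappa_a\ge\tilde\kappa_b$. By
Table~\ref{t2} and Eq.~(\ref{range}), this covers every $P$ channel against $^3D_1$. Therefore
\begin{equation}
M(2\,^3P_J)-M(1\,^3P_J)\ \ge\ M(2\,^3D_1)-M(1\,^3D_1),\qquad J=0,1,2 .
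\label{pdj}
\end{equation}

The remaining bounds use the scale $\varepsilon=(\sigma^2/m)^{1/3}$ and the coupling
$\lambda=\kappa(m^2/\sigma)^{1/3}$. In units of $\varepsilon$, with a rescaled radius and without the constant, the
spin-independent radial operator is $-d^2/dr^2+\ell(\ell+1)/r^2+r-\lambda/r$. For $\lambda=0$ we need
the following eigenvalues, taken from Table 2 of Ref.~\cite{grant}:
\begin{align}
&e_{3S}=5.520560,\quad e_{4S}=6.786708,\quad e_{1D}=4.248182,\nonumber\\
&e_{1P}=3.361255,\quad e_{2P}=4.884452,\quad e_{3P}=6.207623 .
\end{align}
Take for $b$ the purely linear $P$ wave, with $\Lambda=2$ and $\tilde\kappa=0$. The theorem gives
\begin{equation}
G(^3P_1)\ge1.523\,\varepsilon,\qquad G(^1P_1)\ge1.523\,\varepsilon .
\label{lin}
\end{equation}

We now show that the data in Eq.~(\ref{data}) bound $\varepsilon$ from below. Put $k^2=e_{1P}/3$
and write
\begin{equation}
\lambda=4k\,(1-t)\,t^{-1/3},\qquad 0<t\le1,
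\end{equation}
which covers all $\lambda\ge0$. For a lower bound on the $1P$ level we split the kinetic energy, as
in Ref.~\cite{hall}. A fraction $t$, including the centrifugal term, goes with the linear potential and
the rest goes with the Coulomb potential. The lowest eigenvalue of a sum is at least the sum of the lowest
eigenvalues, so
\begin{equation}
E_{1P}\ge e_{1P}\,t^{1/3}-\frac{\lambda^2}{16(1-t)}=k^2(4t-1)\,t^{-2/3}.
\end{equation}
For upper bounds we use the trial function $r^{\ell+1}\exp[-\frac12(r/\rho)^{3/2}]$. Its energy is
\begin{equation}
\frac{9\mu_1}{16\rho^2}+\mu_1\rho-\frac{\lambda\mu_{-1}}{\rho},\qquad
\mu_j=\frac{\Gamma\big((4\ell+6+2j)/3\big)}{\Gamma\big((4\ell+6)/3\big)} .
\end{equation}
For $\ell=0$ we have $(\mu_1,\mu_{-1})=(1.504575,\,0.892980)$ and choose $\rho=0.84\,t^{1/3}$.
For $\ell=2$ we have $(2.727745,\,0.407847)$ and choose $\rho=1.11\,t^{1/3}$. Rounding in the safe
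direction, we get
\begin{align}
t^{2/3}E_{1S}&\le5.7649\,t-3.3015,\nonumber\\
t^{2/3}E_{1P}&\ge4.4816\,t-1.1205,\\
t^{2/3}E_{1D}&\le4.5835\,t-0.3103,\nonumber
\end{align}
and therefore
\begin{equation}
\frac{\Omega_0}{\varepsilon}\ge\frac{2.1810-1.2833\,t}{t^{2/3}},\qquad
\frac{\Omega_1}{\varepsilon}\le\frac{0.8102+0.1019\,t}{t^{2/3}} .
\label{om}
\end{equation}
The data give $\Omega_1/\Omega_0>0.649$, which by Eq.~(\ref{om}) requires $t>0.647$. The bound on
$\Omega_1/\varepsilon$ decreases with $t$ and is below 1.172 at $t=0.647$. Hence every parameter set that
satisfies Eq.~(\ref{data}) has
\begin{equation}
\varepsilon>253~{\rm MeV},\qquad \lambda<1.73 .
\label{eps}
\end{equation}

Two higher vector levels are needed for $X(4260)$. In the $^3D_1$ channel $5\le\Lambda\le6$, and the
reduced coupling obeys $0\le\tilde\lambda\le\lambda$. From $3/r^2-\tilde\lambda/r\ge-\tilde\lambda^2/12$
it follows that the third level is at least $e_{3P}-\tilde\lambda^2/12$. For the first level we use the
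linear $1D$ state as a trial function. In that state $\langle1/r\rangle\ge1/\langle r\rangle=3/(2e_{1D})>0.35$
by the virial theorem, so the level is at most $e_{1D}-0.35\tilde\lambda$. Since
$\tilde\lambda^2/12\le0.35\tilde\lambda$, we obtain
\begin{equation}
M(3\,^3D_1)-M(1\,^3D_1)\ge(e_{3P}-e_{1D})\,\varepsilon>1.959\,\varepsilon .
\label{3d}
\end{equation}

Finally, let $u$ and $v$ in Eq.~(\ref{test}) be the spin-averaged $3S$ and $4S$ states, and suppose that
their spacing is $G\le0.9$ in reduced units. The Coulomb term lowers both levels, so their mean is below
6.154. With $\lambda<1.73$, this makes $q$ positive at $R=6.43$. As $q'=1+\lambda/r^2\ge1$, we have
$q\ge x\equiv r-R$ for $r\ge R$. Choose $f=r+0.15\,\psi$, where
\begin{equation}
\psi=0\quad(x\le0),\qquad \psi=e^x-1-x-\frac{x^2}{2}-\frac{x^3}{6}\quad(x>0).
\end{equation}
This $f$ has three continuous derivatives, and $Y$ decays faster than any exponential, so
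Eq.~(\ref{test}) applies.

The term $r$ in $f$ contributes $G^2r-6-2\lambda/r^2$ to the bracket, which is negative for $r\le R$.
For $x>0$, convexity gives $\psi'\ge\psi/r$, and hence $-6q'\psi'-2q''\psi\le-6\psi'$. The contribution of
$\psi$ is thus at most
\begin{equation}
\psi''''-4x\psi''-6\psi'+G^2\psi\le1+x+\frac{x^2}{2}-\frac{17}{6}x^3 ,
\end{equation}
because all higher Taylor coefficients of the left side are negative. The whole bracket is then at most
\begin{equation}
-0.64+0.96\,x+0.075\,x^2-0.425\,x^3 .
\end{equation}
For $x\ge0$ this polynomial has its maximum near $x=0.93$, where it is below $-0.02$. The bracket is
negative everywhere while $Y>0$, which contradicts Eq.~(\ref{test}). We conclude that
\begin{equation}
M(4S)-M(3S)>0.9\,\varepsilon .
\label{4s}
\end{equation}

\section{COMPARISON OF OBSERVED STATES WITH THE BOUNDS}\label{s6}
Inserting Eq.~(\ref{eps}) into Eqs.~(\ref{lin}), (\ref{3d}), and (\ref{4s}) gives lower bounds of 385, 495, and
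227 MeV on the three spacings. These and Eq.~(\ref{pdj}) are compared with the observed states in
Table~\ref{t3}.

\begin{table}[h]
\caption{Bounds in MeV, valid for all parameters in the range (\ref{range}) that reproduce the inputs.
The $3S$ hyperfine splitting is denoted by $h_3$.}\label{t3}
\begin{tabular}{|c|c|l|c|c|}
\hline
Name & Assignment & Inputs & Bound & Observed\\ \hline
$X(3872)$ & $2\,^3P_1$ & Eq.~(\ref{data}), $\chi_{c1}$ & $>3895$ & 3871.6\\
$X(3872)$ & $2\,^3P_1$ & $\chi_{c1}$, $\psi(3770)$, $\psi(4160)$ as $2\,^3D_1$ & $\ge3928\pm5$ & 3871.6\\ \hline
$X(4260)$ & $2\,^3D_1$ & $\chi_{c2}$, $\psi(3770)$, $\chi_{c2}(3930)$ as $2\,^3P_2$ & $\le4140\pm1$ & $4222\pm3$\\
$X(4260)$ & $3\,^3D_1$ & Eq.~(\ref{data}), $\psi(3770)$ & $>4268$ & $4222\pm3$\\
$X(4260)$ & $4\,^3S_1$ & Eq.~(\ref{data}), $\psi(4040)$ as $3\,^3S_1$ & $>4267\pm4-h_3/4$ & $4222\pm3$\\ \hline
\end{tabular}
\end{table}

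The first row uses only the $1S$, $1P$, and $1D$ multiplets. Any parameter set that reproduces them puts the
$2\,^3P_1$ level at least 24 MeV above $X(3872)$. Unlike the argument of Ref.~\cite{yang}, this does not
rely on $X(3900)^\pm$, which is charged and cannot be a $c\bar c$ state. The mass of 3888.7 MeV used there
for $X(3900)^\pm$ also lies below our bounds, 3895 MeV for $2\,^3P_1$ and 3910 MeV for $2\,^1P_1$.

The second row is a separate test that does not use Eq.~(\ref{eps}). If $X(3872)$ and $\psi(4160)$ were
$2\,^3P_1$ and $2\,^3D_1$, the two sides of Eq.~(\ref{pdj}) would be 361 and 417 MeV, in the wrong order.
As a check, the first spectrum computed in Ref.~\cite{yang} has 419 and 361 MeV, in the order required by
the theorem.

For $X(4260)$, Ref.~\cite{yang} considered the assignments $3\,^3S_1$, $2\,^3D_1$, $3\,^3D_1$, and
$4\,^3S_1$. The first is occupied by $\psi(4040)$. The second is too light by 82 MeV if $\chi_{c2}(3930)$
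is the $2\,^3P_2$ state, and it is in any case the usual place of $\psi(4160)$. The third is too heavy by at
least 46 MeV. In the last row we have used that a $^3S_1$ level lies above its spin average by a quarter of a
positive hyperfine splitting. That assignment would need $h_3$ above about 180 MeV, whereas the measured $1S$
and $2S$ splittings are 113 and 48 MeV. Higher $S$ and $D$ levels are heavier still.

Equation~(\ref{pd}) extends part of the analysis to logarithmic, power, and screened potentials. Let $s$ be
the distance of $2\,^3D_1$ below the $2D$ average. With $\psi(4160)$ as $2\,^3D_1$, Eq.~(\ref{pd}) gives
$M(2P)\ge(3894\pm5)~{\rm MeV}+s$. If $X(3872)$ and $\chi_{c2}(3930)$ belong to the $2P$ triplet and the
scalar member is no heavier than the tensor, then $M(2P)\le3906$ MeV. These assignments therefore require
$s\le12\pm5$ MeV, whereas the same distance in the $1D$ triplet is 49 MeV.

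\section{DISCUSSIONS}
We have proved that the lowest radial excitation energy decreases with orbital angular momentum for a
class of potentials that contains the standard quarkonium potentials. The same theorem compares different
potentials. With it, the exclusion of $X(3872)$ from the Coulomb plus linear model follows from the lowest
multiplets and no longer depends on a fit. The exclusion of $X(4260)$ needs in addition the usual
assignments of the lower levels and a $3S$ hyperfine splitting of ordinary size. All numbers above follow by
arithmetic from measured masses, Gamma functions, and published eigenvalues of the linear potential.

The bounds concern a single local channel. They contain no estimate of second-order spin effects,
including $S$--$D$ mixing, of further relativistic corrections, or of the coupling to charmed meson pairs.
They therefore do not show that $X(3872)$ has no $c\bar c$ component. They give the least shift that such
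effects must produce in the relevant spacings \cite{bai,rupp}. The bounds that use Eq.~(\ref{eps}) also
depend on linear confinement, so they do not rule out the $4S$ assignment of $X(4260)$ in screened models
\cite{lichao,wang}.

The tests that use $\psi(4160)$ need more care than the first row of Table~\ref{t3}. With a mass of
4191 MeV, this state conflicts with $\chi_{c2}(3930)$ in Eq.~(\ref{pdj}) almost as much as with $X(3872)$.
The conflict may thus come from the $2D$ level, from the whole $2P$ multiplet, or from both. A recent
reanalysis finds the data compatible with $\psi(4160)$ at 4159 MeV \cite{peng}. That value would lower the second
row of Table~\ref{t3} to 3896 MeV and would relax the limit on $s$ to 44 MeV. The conflict with $X(3872)$ in
Eq.~(\ref{pdj}) remains for any $2\,^3D_1$ mass above 4135 MeV.

Our proof of the comparison theorem uses the single node of the first excited state. We have not shown that
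the higher radial spacings also decrease with $\ell$. Equation~(\ref{id}) holds for all of them and may be a
starting point for that problem.

\end{document}
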